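\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oF}{\overline{\mathbb{F}}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\ed}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{f}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\ep}{\mathfrak{p}}
\newcommand{\hzeta}{\hat{\zeta}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{punkt}[theorem]{$\!\!$}

\begin{document}
\title{One cubic field rules out a {\it real} ``Weil-''cohomology for arithmetic curves}
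\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Real coefficients over $\oF_p$ and over $\spec \Z$} \label{sec:1}

Serre's obstruction to real coefficients in characteristic $p$ is a count of dimensions. The real endomorphism algebra of a supersingular elliptic curve over $\oF_p$ is the skew field $\Ha$ of quaternions. It cannot act on a two-dimensional real $H^1$, because $\Ha$-vector spaces have real dimension divisible by four. We will use this count in the following form.

\begin{punkt} \label{even}
A finite dimensional complex vector space with an antilinear endomorphism $T$ satisfying $T^2 = -1$ has even dimension. Indeed, $i$ and $T$ make it an $\Ha$-vector space.
\end{punkt}

Deninger \cite{D2} found a similar obstruction for the cohomology of arithmetic curves which he had conjectured in \cite{D1}. That theory should attach to every number field $k$ complex vector spaces $H^n (\overline{\spec \eo_k} , \Ch)$ with a functorial endomorphism $\theta$. If $k / \Q$ is Galois with group $G$, then $G$ acts on these spaces, commuting with $\theta$. Hence it acts on the generalized eigenspace
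\[
V_k = \{ h \in H^1 (\overline{\spec \eo_k} , \Ch) \mid (\theta - \tfrac{1}{2})^n h = 0 \; \text{for some} \; n \ge 1 \} \; .
\]
The only expected property that concerns us is \cite[2.12]{D2}:

\begin{punkt} \label{mult}
For every irreducible complex representation $V$ of $G$, with Artin $L$-function $L (V , s)$, one has
\[
\dim_{\C} \Hom_G (V , V_k) = \ord_{s = 1/2} L (V , s) \; .
\]
\end{punkt}

By \cite[Theorem 2.13]{D2}, a theory with this property is never the complexification of a real one. The proof given there quotes two results. One is the classification of irreducible real representations \cite[13.2]{S}, from which it follows case by case that symplectic representations would have even multiplicity in $V_k$. The other carries the arithmetic difficulty: there is a symplectic Artin representation with root number $-1$. For this, Deninger refers to the octic quaternion fields in \cite{O}. Such examples go back to Fr\"ohlich's work \cite{F1} relating root numbers to normal integral bases. The first zeta function with a zero at $s = 1/2$ is due to Armitage \cite{A}, who used a field constructed by Serre; see \cite[\S\,1]{D3} for the history.

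We keep Deninger's idea of comparing parities in \ref{mult}, but use neither of the two results. The zero of odd order will come from the product of two ray class characters whose $L$-functions are quotients of Dedekind zeta functions. Both factors have root number $1$ for this reason alone, and the root number of the product reduces to the Legendre symbol $\left( \frac{2}{37} \right) = -1$. So no quaternion field has to be constructed and no Gauss sum has to be evaluated. Nor do we need Galois module theory or non-abelian local constants. The classification of real representations is replaced by \ref{even}.

\section{Root numbers over $\Q (\sqrt{37})$} \label{sec:2}

We first state the textbook facts on $L$-functions that will be used. Let $F$ be a number field with discriminant $d_F$ and different $\ed$, and write $N$ for the absolute norm of ideals.

\begin{punkt} \label{artin}
For an Artin representation $V$ of $\Gal (\oQ / F)$ with conductor $\ef_V \subset \eo_F$ set
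\[
A (V) = |d_F|^{\dim V} N \ef_V \quad \text{and} \quad \Lambda (V , s) = A (V)^{s/2} L_{\infty} (V , s) L (V , s) \; .
\]
Here $L_{\infty}$ is the usual product of $\Gamma$-factors, which is finite and non-zero at $s = 1/2$. Each of $A$, $L$ and $\Lambda$ is multiplicative in direct sums and invariant under induction \cite[VII, \S\S\,10--12]{N}. For the trivial character, $\Lambda$ is the completed Dedekind zeta function $\hzeta_F$, and $\hzeta_F (s) = \hzeta_F (1-s)$.
\end{punkt}

\begin{punkt} \label{hecke}
We identify one-dimensional representations $\chi$ with primitive ray class characters. Hecke's functional equation reads
\[
\Lambda (\chi , s) = W (\chi) \Lambda (\overline{\chi} , 1-s) \; .
\]
The root number is a product $W (\chi) = \prod_v W_v (\chi)$ over the places of $F$, where $W_v (\chi)$ depends only on the component of $\chi$ at $v$. If a character $\eta$ is unramified at the prime $\ep$, then
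\[
W_{\ep} (\chi \eta) = \eta (\ep)^{\ord_{\ep} (\ef_{\chi} \ed)} \, W_{\ep} (\chi) \; .
\]
See \cite[\S\S\,2.5, 4.5]{T1} or \cite[\S\,1]{T2}.
\end{punkt}

If no place, finite or infinite, is ramified for both of the characters $\lambda$ and $\mu$, this gives the classical formula

\begin{punkt} \label{product} \quad
$W (\lambda \mu) = \lambda (\ef_{\mu}) \, \mu (\ef_{\lambda}) \, W (\lambda) \, W (\mu) \; .$
\end{punkt}

To see this, consider the quotient of $W_v (\lambda \mu) W_v (1)$ by $W_v (\lambda) W_v (\mu)$. At an infinite place it is $1$, since one of the two characters is trivial there. At a prime $\ep$ where $\mu$ is unramified it is $\mu (\ep)^{\ord_{\ep} \ef_{\lambda}}$, and likewise with $\lambda$ and $\mu$ interchanged. Now multiply over all $v$ and use $W (1) = 1$.

Let $E$ be the field generated by a root of $X^3 - 4X + 2$, and let $K$ be the quartic subfield of the field of $37$-th roots of unity. We prove Deninger's theorem in the following explicit form.

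\begin{theorem} \label{main}
No functorial cohomology theory $H^{\bullet} (\overline{\spec \eo_k} , \Rh)$ for number fields, with values in real vector spaces with an endomorphism $\theta_{\R}$, has a complexification satisfying \ref{mult} for $\theta = \theta_{\R} \otimes \id$. More precisely, \ref{mult} fails for every finite Galois extension $k / \Q$ containing $E$ and $K$.
\end{theorem}

\begin{proof}
The polynomial $X^3 - 4X + 2$ has discriminant $148 = 2^2 \cdot 37$. It is Eisenstein at $2$, so $E$ is a cubic field in which $2$ ramifies, and therefore $d_E = 148$. The normal closure of $E$ thus has Galois group $S_3$ and quadratic subfield $F = \Q (\sqrt{37})$. The two-dimensional irreducible representation $S$ of this group satisfies
\begin{equation} \label{eq:1}
\Ind^{\Q}_E 1 = 1 \oplus S \quad \text{and} \quad S = \Ind^{\Q}_F \lambda = \Ind^{\Q}_F \overline{\lambda}
\end{equation}
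for a character $\lambda$ of order $3$, and $\det S$ is the quadratic character of $F / \Q$.

Let $\psi$ be a Dirichlet character of order $4$ modulo $37$, viewed as a faithful character of $\Gal (K / \Q)$. Then $\psi^2 = \left( \frac{\cdot}{37} \right) = \det S$. The restriction $\mu$ of $\psi$ to $\Gal (\oQ / F)$ is the quadratic character of $K / F$, and $\mu (\ea) = \psi (N \ea)$ for ideals $\ea$ prime to $37$. Consider the irreducible representation
\[
V = S \otimes \psi = \Ind^{\Q}_F (\lambda \mu)
\]
of $G = \Gal (k / \Q)$. Its determinant is $\psi^2 \det S = 1$, so in a suitable basis $G$ acts on $V = \C^2$ through $SU (2)$. Hence the action commutes with the antilinear map $j (x , y) = (- \overline{y} , \overline{x})$, whose square is $-1$. In particular $V \cong \overline{V}$.

We claim that $m = \ord_{s = 1/2} L (V , s)$ is odd. Since $V \cong \overline{V}$, the functional equation for $\lambda \mu$ says that $\Lambda (V , s) = W (\lambda \mu) \Lambda (V , 1-s)$, whence $W (\lambda \mu) = (-1)^m$. From \ref{artin}, \eqref{eq:1} and $\Ind^F_K 1 = 1 \oplus \mu$ we obtain
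\[
\Lambda (\lambda , s) = \Lambda (\overline{\lambda} , s) = \frac{\hzeta_E (s)}{\hzeta_{\Q} (s)} \; , \qquad \Lambda (\mu , s) = \frac{\hzeta_K (s)}{\hzeta_F (s)} \; , \qquad N \ef_{\lambda} = \frac{d_E}{d_F} = 4 \; .
\]
The first two formulas give $W (\lambda) = W (\mu) = 1$. By the third, and because its order is odd, $\lambda$ is ramified only above $2$, where $\mu$ is unramified. So \ref{product} applies:
\[
(-1)^m = \lambda (\ef_{\mu}) \, \psi (4) = \lambda (\ef_{\mu}) \left( \frac{2}{37} \right) = - \lambda (\ef_{\mu}) \; .
\]
Cubing both sides, we find that $m$ is odd.

Now suppose that $H^1 (\overline{\spec \eo_k} , \Ch) = H^1 (\overline{\spec \eo_k} , \Rh) \otimes_{\R} \C$ for a real theory. Complex conjugation $c$ on the second factor commutes with $G$ and with $\theta - \frac{1}{2}$, so it preserves $V_k$. Then $T (f) = c \circ f \circ j$ defines an antilinear endomorphism of $\Hom_G (V , V_k)$ with $T^2 = -1$. By \ref{even}, the dimension of this space cannot be the odd number $m$. Thus \ref{mult} fails.
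\end{proof}

Every number field lies in some $k$ as in the theorem, so nothing is gained by restricting the theory to the extensions of a fixed number field. The last paragraph of the proof is the standard argument from the Frobenius--Schur theory that a real and a quaternionic structure combine to a quaternionic one. It applies unchanged to any symplectic representation whose $L$-function has odd order at $s = 1/2$, and hence also to the fields used in \cite{D2}.

The smallest $k$ in Theorem \ref{main} has degree $12$, and its Galois group is the dicyclic group $\Z / 3 \rtimes \Z / 4$. Root numbers for such groups were studied by Fr\"ohlich \cite{F2} and Queyrut \cite{Q}, and dicyclic CM-fields are treated in \cite{LOO}. No novelty is claimed for the field or for the value of its root number. The point of the example is that its sign can be read off from \ref{product}, so that Deninger's theorem needs no arithmetic beyond \ref{artin} and \ref{hecke}.

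\end{document}
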